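\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\car}{char}

\begin{document}

\title{A subexponential bound for rational points on elliptic and hyperelliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
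\maketitle

\begin{abstract}
We show that a curve $y^2=f(x)$ over a function field of characteristic $\neq2$ has $O_\eps(h\,2^{\eps c})$ rational points of height at most $c$, where $h$ is the height of $f$. The constant depends only on $\eps$, the degree of $f$ and the genus of the base. This improves a bound of Gillibert, Hallouin and Levin which is exponential in $c$, in $h$ and in the Mordell--Weil rank. In genus at least two, the total number of rational points is $O_\eps(2^{\eps h})$. In every odd characteristic, the factor $h$ is optimal, and for elliptic curves $\eps c$ cannot be replaced by $c^{1-\eps}$.
\end{abstract}

\section{Introduction}

Let $K=k(B)$ be the function field of a smooth projective curve $B$ of genus $g$ over an algebraically closed field $k$ with $\car(k)\neq2$. We study the smooth projective curve $\C$ over $K$ given by
$$
y^2=f(x)=x^d+a_{d-1}x^{d-1}+\dots+a_0,
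$$
where $f$ is separable and $d\geq3$ is odd. For a positive integer $c$ we put
$$
\C(K)_{\leq c}:=\{(x,y)\in\C(K)\mid \deg x\leq c\},\qquad h:=-\sum_{v\in B}\min\{0,v(a_0),\dots,v(a_{d-1})\}.
$$
We always assume that $\C$ is not constant, and that it is not isotrivial if $d\geq5$ and $\car(k)>0$. These are exactly the cases (A1)--(A3) treated by Gillibert, Hallouin and Levin \cite{GHL}. Then $h\geq1$, and $\C(K)_{\leq c}$ is finite \cite[Proposition~2.2]{GHL}.

\subsection*{Counting rational points}

Let $r$ be the rank of the Lang--N\'eron group of the Jacobian of $\C$. The main theorem of \cite{GHL}, proved by $2$-descent, is an explicit bound of the form $|\C(K)_{\leq c}|\leq2^{O_d(c+h+g)+r}$, whose exponent is always larger than $c+h/2+r$. We remove the rank, and we make the bound linear in $h$ and subexponential in $c$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $A$, depending only on $d$ and $\eps$, such that
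$$
|\C(K)_{\leq c}|\leq A^{g+1}\,h\,2^{\eps c}.
$$
\end{theorem}

The other general bounds known to us are also exponential in $r$. This applies to those of Buium--Voloch \cite{BV} and Dimitrov--Gao--Habegger \cite{DGH}, and to those obtained by sphere packing from lower bounds for heights, such as \cite{HS,LSW,Yuan} and the recent \cite{LY,GaoGu,LLY}. Over a fixed finite constant field one can combine them with Brumer's bound on the rank of an elliptic curve \cite{Brumer}. Over $\overline{\F}_p(t)$, however, the rank can be proportional to $h$ \cite{TS,Ulmer}, and then they give only $2^{O(h)}$ points of height $O(h)$. Theorem~\ref{thm:main} gives $2^{o(h)}$, uniformly in the characteristic.

In large characteristic the proof gives more. Let $\nn$ be the degree of the Artin conductor of $\C$.

\begin{theorem}\label{thm:largep}
Assume that $\car(k)=p>0$, and that $H:=c+h$ satisfies $\nn\geq\eta H$ for some $\eta>0$. Then
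$$
|\C(K)_{\leq c}|\leq A^{g+1}H^A\,p^{AH/p},
$$
where $A$ depends only on $d$ and $\eta$. In particular the bound is polynomial in $H$ when $p\geq H$.
\end{theorem}

Our strategy is as follows. Intersection theory on a model of $\C$ disposes of the cases where $c$ is small compared with $h$, or $\nn$ is small compared with $c+h$. In the remaining case the rational points are sections with very negative normal bundle. We show that this forces so many algebraic relations among the Hasse derivatives of $x$ that only $o(j)$ of the first $j$ are independent. B\'ezout's theorem then counts the solutions.

The relations come from the divergence of the harmonic series, as in the theory of jet differentials of Green--Griffiths \cite{GG} and Demailly \cite{Demailly}. We were also guided by the use of hidden derivatives to decode Reed--Solomon codes in large characteristic \cite{BCPZZ,Jeronimo}, where the resulting equations are solved in power series following Kopparty \cite{Kopparty}. In a fixed characteristic, one differential equation leaves a positive proportion of the Taylor coefficients free. The main point of this paper is to bring that proportion down to zero, by a variant of the determinant method of Bombieri--Pila \cite{BP}.

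Like Looper and Yap \cite{LY}, we obtain uniformity by means of an ultrafilter. Consequently our constants $A$, unlike those of \cite{GHL}, are not explicit.

\subsection*{Higher genus and integral points}

In genus at least two, the restriction on the height can be dropped. No hypothesis on the Kodaira--Spencer class or on the inseparable degree is needed.

\begin{theorem}\label{thm:all}
Let $d\geq5$. For every $\eps>0$ there is a constant $A$, depending only on $d$ and $\eps$, such that $|\C(K)|\leq A^{g+1}2^{\eps h}$.
\end{theorem}

For every $d$, under the hypotheses of \cite[Theorem~1.2]{GHL}, the $S$-integral points have height at most the quantity $c_{\max}$ defined there. By Theorem~\ref{thm:main} their number is at most $A^{g+1}h\,2^{\eps c_{\max}}$, whereas the exponent in \emph{loc.\ cit.} has leading term $(d+1)c_{\max}$.

\subsection*{Curves with many points}

The following examples show that the exponents of $h$ and of $c$ in Theorem~\ref{thm:main} cannot be lowered.

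\begin{proposition}\label{prop:examples}
Let $p$ be an odd prime and $K=\overline{\F}_p(t)$.
\begin{enumerate}
\item[(1)] For every $d$ there are curves with $h$ arbitrarily large and $|\C(K)_{\leq1}|\geq h-1$.
\item[(2)] For $d=3$ there are curves and arbitrarily large $c\geq h$ with
$$\log_2|\C(K)_{\leq c}|\geq c\,\exp\bigl(-O_p(\sqrt{\log c}\,)\bigr).$$
\end{enumerate}
\end{proposition}

We do not know whether (2) is the true order of growth for elliptic curves, nor whether $\eps h$ can be replaced by a smaller power of $h$ in Theorem~\ref{thm:all}.

\subsection*{Structure of the paper}

Section~\ref{sec:int} contains the estimates coming from intersection theory. In Section~\ref{sec:jets} we prove the key result, Theorem~\ref{thm:key}, and deduce Theorems~\ref{thm:main} and~\ref{thm:largep}. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, and Proposition~\ref{prop:examples} in Section~\ref{sec:examples}.

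\section{Counting sections of a fibred surface}\label{sec:int}

Put $H=c+h$ and $\gamma=(d-1)/2$. Let $\Sigma$ be the set of $P=(x_P,y_P)\in\C(K)_{\leq c}$ with $x_Py_P\neq0$; it omits at most $d+2$ points. We write $P^-=(x_P,-y_P)$ and $v^\pm=\max\{\pm v,0\}$. In this section, $C$ denotes various constants depending only on $d$.

\subsection{Local charts}\label{sec:charts}

The binary form $F(X,Z)=Z^{d+1}f(X/Z)$ has non-zero discriminant. Let $v$ be a place, with uniformizer $\pi$. Let $h_v\geq0$ be such that $\pi^{h_v}F$ is primitive, let $n_v$ be the valuation of the discriminant of $\pi^{h_v}F$, and put $m_v=n_v+h_v$. The discriminant has degree $2d$ in the coefficients, so
$$
\sum_v m_v=(2d+1)h.
$$
Given $P\in\Sigma$, let $(z,w)=(x,y)$ if $v(x_P)\geq0$, and $(z,w)=(1/x,y/x^{\gamma+1})$ otherwise. The curve is $w^2=G(z)$, with $G(z)=F(z,1)$ or $F(1,z)$. For an integer $a\geq0$ write
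$$
G(z_P+\pi^aU)=\pi^{\mu_a}G_a(U),
$$
with $G_a$ primitive, of reduction $\bar G_a$. Then $\mu_0=-h_v$ and $0\leq\mu_{a+1}-\mu_a\leq d+1$.

\begin{lemma}\label{lem:depth}
There is a least $a=a_v(P)$ such that $\mu_a$ is even and $0$ is not a multiple root of $\bar G_a$, and $a_v(P)\leq2m_v$. For each $j\geq1$, the points $P\in\Sigma$ with $a_v(P)\geq j$ give at most $d+1$ classes $x_P\in\PP^1(\OO_v/\pi^j)$.
\end{lemma}

\begin{proof}
If $\bar G_a(0)\neq0$, then $\mu_a=2v(w_P)$ is even. If $0$ is a multiple root of $\bar G_a$, then two roots of $G$ differ by an element of valuation $>a$, so $n_v>2a$. If $0$ is a simple root, then $\mu_{a+1}=\mu_a+1$ and $\bar G_{a+1}$ has degree one. Hence $a_v(P)\leq\lceil n_v/2\rceil+1$, and $a_v(P)=0$ when $m_v=0$. Finally, if $a_v(P)\geq j$ then $\bar G_{j-1}(0)=0$. So $v(z_P-\theta)>j-1$ for a root $\theta$ of $G$, and the corresponding root of $F$ determines $x_P$ modulo $\pi^j$.
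\end{proof}

Let $\Gamma_P\subset\PP^1\times B$ be the graph of $x_P$, so that $\Gamma_P\cdot\Gamma_Q=\deg x_P+\deg x_Q$. Above each $v$, blow up $a_v(P)$ times the point lying on the strict transform of $\Gamma_P$. Normalize the resulting surface in $K(\C)$, and let $\X_P$ be its minimal desingularization. We denote by $\tilde Q$ the section of $\X_P$ defined by a point $Q$. Near $\tilde P$ and $\tilde P^-$, above $v$, the surface is
\begin{equation}\label{eq:chart}
V^2=G_a(U),\qquad a=a_v(P),\quad U=(z-z_P)/\pi^a,\quad V=w/\pi^{\mu_a/2},
\end{equation}
which is smooth over $B$ along $U=0$. Thus $2\tilde P\cdot\tilde P^-=\sum_vv(G_{a_v(P)}(0))$, while $\sum_vv(G_0(0))=h+(d+1)\deg x_P$. With $a(P)=\sum_va_v(P)\leq Ch$, we obtain
\begin{equation}\label{eq:PP}
0\leq h+(d+1)\deg x_P-2\tilde P\cdot\tilde P^-\leq(d+1)a(P).
\end{equation}
By the projection formula, $(\tilde P+\tilde P^-)\cdot\tilde P=2\deg x_P-a(P)$, and $(\tilde P+\tilde P^-)\cdot\tilde Q\leq2c$ if $x_Q\neq x_P$. Therefore
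\begin{equation}\label{eq:bounded}
|\tilde P\cdot\tilde Q|\leq CH\qquad\text{for all }Q\in\Sigma.
\end{equation}

\subsection{The minimal model}

Let $\X\to B$ be the minimal regular model of $\C$; we identify points with sections of $\X$. Recall that $\nn=c_2(\X)-4(\gamma-1)(g-1)$ is non-negative, and vanishes only if $\X\to B$ is smooth \cite{Dolgachev}. Since $b_1(\X)\leq2g+2\gamma$, the Picard number $\rho$ of $\X$ satisfies
\begin{equation}\label{eq:rho}
\rho\leq b_2(\X)\leq\nn+C(g+1).
\end{equation}

\begin{lemma}\label{lem:negative}
For $P,Q\in\Sigma$ we have $\nn/(5d^2)\leq-P^2\leq-\tilde P^2\leq CH$ and $0\leq-(P-Q)^2\leq CH$.
\end{lemma}

\begin{proof}
Let $\omega=\omega_{\X/B}$ and $\lambda=\chi(\OO_\X)-(\gamma-1)(g-1)$. We have $\omega\cdot P=-P^2$, and $12\lambda=\omega^2+\nn$ by Noether's formula. If $\gamma=1$, then $-P^2=\lambda=\nn/12$. If $\gamma\geq2$, we use the slope inequality $\gamma\omega^2\geq4(\gamma-1)\lambda$, which holds in every characteristic for a relatively minimal fibration with smooth generic fibre (\cite[Theorem~1]{SSZ}, \cite[Theorem~2.7]{GSZ}). It gives $\nn\leq5\omega^2$. The Hodge index theorem gives $(\omega-(2\gamma-2)P)^2\leq0$, that is, $\omega^2\leq-4\gamma(\gamma-1)P^2$. This proves the first inequality.

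The surface $\X_P$ is obtained from $\X$ by blow-ups, and a blow-up decreases neither $-P^2$ nor $P\cdot Q-P^2$. The upper bounds now follow from \eqref{eq:bounded}, applied to both $P$ and $Q$. Finally, $(P-Q)^2\leq0$ because $P-Q$ is orthogonal to a fibre.
\end{proof}

The next proof uses the polynomial argument of Delsarte, Goethals and Seidel \cite{DGS}.

\begin{proposition}\label{prop:crude}
We have $|\Sigma|\leq(d+1)\binom{\rho+2M}{\rho}$ for an integer $M\leq CH$. In particular, $|\C(K)_{\leq c}|\leq2^{C(H+g)}$.
\end{proposition}

\begin{proof}
The intersection form is semi-definite on the orthogonal complement of a fibre, so $(P-Q)^2=0$ is an equivalence relation on $\Sigma$. Let $M$ be the largest value of $-(P-Q)^2$. The polynomial $D\mapsto\prod_{j=1}^M((D-P)^2+j)$, of degree $2M$ in $\rho$ variables, is non-zero at $P$ and vanishes at all points of $\Sigma$ not equivalent to $P$. Hence there are at most $\binom{\rho+2M}{\rho}$ classes.

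Suppose that $P\neq Q$ are equivalent. By Lemma~\ref{lem:negative}, $P^2=Q^2=P\cdot Q=\nn=0$. Then $\X\to B$ is smooth, and the cross-ratios of the branch points have no poles, so they are constant. Thus $\X=(C_0\times B')/\Gamma$, where $B'\to B$ is \'etale with group $\Gamma\subset\mathrm{Aut}(C_0,\infty)$, and $\Gamma\neq1$ since $\C$ is not constant. Sections correspond to equivariant maps $B'\to C_0$. If $\gamma\geq2$, the map $Q$ is constant since $Q^2=0$. If $\gamma=1$, the map $Q-P$ is constant since it never vanishes. In both cases the constant is fixed by $\Gamma$, which has at most $2\gamma+2=d+1$ fixed points. So each class has at most $d+1$ elements.

The last assertion follows from \eqref{eq:rho}, since $\nn\leq CH$ if $\Sigma\neq\emptyset$.
\end{proof}

\subsection{Points of small height}

When $c$ is small compared with $h$, most points give nearly orthogonal vectors. We count them by a rank argument of Alon \cite{Alon}.

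\begin{proposition}\label{prop:small}
There is $\eta_0>0$, depending only on $d$, such that if $c\leq\eta_0h$ and $g\leq h$ then
$$
|\C(K)_{\leq c}|\leq Ch\,(h/c)^{Cc^2/h}.
$$
\end{proposition}

\begin{proof}
Keep one point of $\Sigma$ for each value of $x$. Attach to $P$ the set of the $a(P)$ triples $(v,j,x_P\bmod\pi^j)$ with $1\leq j\leq a_v(P)$. By Lemma~\ref{lem:depth}, the union of these sets has at most $Ch$ elements, and two of them share at most $\Gamma_P\cdot\Gamma_Q\leq2c$ elements. If $n$ points have $a(P)>h/(2d+2)$, then $nh/(2d+2)-n^2c\leq Ch$. This is false for a suitable $n=n(d)$ once $\eta_0$ is small. After discarding fewer than $n(d)$ points, we may therefore assume that $a(P)\leq h/(2d+2)$.

Let $\mathcal W$ be the normalization of $\PP^1\times B$ in $K(\C)$. We give it Mumford's intersection pairing, defined by pulling back orthogonally to the exceptional curves of a resolution \cite[Example~8.3.11]{Fulton}. Its numerical group has rank $\rho$, plus the sum over $v$ of the number of components of $\mathcal W_v$ minus that of $\X_v$. Since $\mathcal W_v$ has at most two components, and only one if $m_v=0$, this rank is at most $r_0:=\lceil Ch\rceil$.

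On $\mathcal W$, the classes $u_P=P-P^-$ are orthogonal to the pull-back of an ample class, so they lie in a negative definite space. We have $(P+P^-)\cdot(Q+Q^-)=2\Gamma_P\cdot\Gamma_Q$, and distinct curves meet non-negatively. Hence $|u_P\cdot u_Q|\leq4c$ for $P\neq Q$. Since $\X_P$ is a resolution of $\mathcal W$, we have $P\cdot P^-\geq\tilde P\cdot\tilde P^-$, and \eqref{eq:PP} gives
$$
-u_P^2=4P\cdot P^--4\deg x_P\geq h.
$$
We thus have, say, $N$ unit vectors in $\mathbb R^{r_0}$ whose mutual inner products are at most $\theta=4c/h$ in absolute value. Let $m=\lceil4\ee\theta^2r_0\rceil$, which is at most $r_0$ for small $\eta_0$. The Gram matrix of their $m$-th tensor powers has rank at most
$$
R=\binom{r_0+m-1}{m}\leq(2\ee r_0/m)^m\leq(2\theta^2)^{-m}.
$$
The Cauchy--Schwarz inequality for its eigenvalues gives $N^2\leq R(N+N^2\theta^{2m})$, whence $N\leq2R$. If $m=1$ then $R=r_0$, and otherwise $m\leq Cc^2/h$.
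\end{proof}

\section{Counting rational points by differential equations}\label{sec:jets}

Fix $d$ and $\eta>0$, and consider a sequence of data $(k_i,B_i,f_i,c_i)$ such that
\begin{equation}\label{eq:sequence}
g_i+1=o(H_i)\qquad\text{and}\qquad\nn_i\geq\eta H_i.
\end{equation}
For a subset $S$ of the disjoint union $\bigsqcup_i\Sigma_i$ we write $S_i=S\cap\Sigma_i$. Our aim is the following statement.

\begin{theorem}\label{thm:key}
Let $\U$ be a non-principal ultrafilter on $\bigsqcup_i\Sigma_i$.
\begin{enumerate}
\item[(1)] For every $\eps>0$ there is $S\in\U$ with $|S_i|\leq2^{\eps H_i}$ for all $i$.
\item[(2)] If $p_i=\car(k_i)$ tends to infinity, there are $S\in\U$ and $A>0$ with $|S_i|\leq H_i^Ap_i^{AH_i/p_i}$ for all $i$.
\end{enumerate}
\end{theorem}

In the proof we usually omit the index $i$. ``For almost all $P$'' means for all $P$ in some member of $\U$. The estimates $O(H)$ and $o(H)$ are taken along $\U$, and constants do not depend on $i$ or $P$.

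\subsection{The generic point}\label{sec:generic}

Let $\LL$ be the field of families $(\phi_P)$, where $\phi_P\in K_i$ for $P\in\Sigma_i$, modulo equality for almost all $P$. Let $\KK\subset\LL$ be the subfield of families which depend only on $i$. The coordinates of the points define $x,y\in\LL$.

Let $\LL_0$ be the subfield of families of degree $O(H)$, and $\KK_0=\KK\cap\LL_0$. The curves $\C_i$ define a smooth projective curve $\C$ over $\KK_0$, and $(x,y)\in\C(\LL_0)$. Choose two distinct places $v_1,v_2$ on each $B_i$. For $s=1,2$, let
$$
R_s:=\Bigl\{\phi\in\LL_0\Bigm|\sum_{v\neq v_s}v^-(\phi_P)=o(H)\Bigr\},
$$
and let $R$ be the $\KK_0$-algebra generated by $R_1$. The formula $\nu(\phi)=\lim_\U v_1(\phi_P)/H$ defines a real valuation on $\LL_0$, which is non-negative on $R_2$.

Choose $t\in K_i$ of degree $2g+1$ with simple poles. There is a unique $k_i$-algebra homomorphism $T=\sum_jD_j\tau^j:K_i\to K_i[[\tau]]$ with $D_0=\mathrm{id}$ and $Tt=t+\tau$. The $D_j$ are the Hasse derivatives; they act on $\KK$ and $\LL$.

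\begin{lemma}\label{lem:rings}
The following hold under the sole assumption $g+1=o(H)$.
\begin{enumerate}
\item[(a)] $\KK_0$, $R_1$ and $R_2$ are stable under the $D_j$.
\item[(b)] Each $\phi\in\LL_0$ can be written $\alpha/\beta$ with $\alpha,\beta\in R_s$ and $\alpha R_s+\beta R_s=R_s$. Hence every finitely generated $R_s$-submodule of $\LL_0$ is generated by one element.
\item[(c)] $R$ contains every element of $\LL_0$ whose poles outside $\{v_1,v_2\}$ have total degree $o(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi$ be a uniformizer at $v$, with $\pi=1/t$ if $v$ is a pole of $t$. Solving $t(T\pi)=t+\tau$ term by term gives $v(D_j\pi)\geq-(2j-1)v^+(dt)$ for $j\geq1$. By Taylor's formula,
$$v(D_j\phi)\geq-(j+1)v^-(\phi)-2j\,v^+(dt).$$
It remains to note that $\sum_vv^+(dt)=6g$.

(b) Let $\phi\in K^\times$ have degree $n$. By Riemann--Roch there is $\beta$ with divisor $(\phi)_\infty+E-(n+g)v_s$, where $E$ is effective of degree $g$. Then $\alpha=\phi\beta$ and $\beta$ generate $\mathcal L=\OO((n+g)v_s-E)$. For $N=n+2g$, the kernel $\mathcal L^{-1}(Nv_s)$ of $(\alpha,\beta):\OO(Nv_s)^2\to\mathcal L(Nv_s)$ has no $H^1$. So a non-zero element of $L(2gv_s-E)$ can be written $a\alpha+b\beta$ with $a,b\in L(Nv_s)$. A family of non-zero functions of degree at most $2g$ is a unit of $R_s$, which proves the claim.

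(c) If the element has degree at most $nH$, multiply it by a non-zero function in $L((nH+g)v_1-nHv_2)$ depending only on $i$. The product lies in $R_1$.
\end{proof}

We shall need a form of Eisenstein's theorem on algebraic power series. In a ring $A_0[\B]$ generated over $A_0$ by a finite set $\B$, the \emph{length} of an element is the least degree of a polynomial in $\B$ representing it. A power series without constant term, in finitely many variables, is \emph{moderate} if its coefficients in total degree $n$ have length $O(n)$. A composite of moderate series is moderate.

\begin{lemma}\label{lem:implicit}
Consider a system $\boldsymbol\xi=\Theta(\mathbf s,\boldsymbol\xi)$, where the components of $\Theta$ lie in the ideal $(\mathbf s)+(\boldsymbol\xi)^2$ and have coefficients of length at most $C$. It has a unique solution $\boldsymbol\xi(\mathbf s)$ without constant term, whose coefficients in degree $n$ have length at most $C(2n-1)$.
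\end{lemma}

\begin{proof}
The coefficients are determined by induction on $n$. A term of $\Theta$ of degree $a$ in $\mathbf s$ and $b$ in $\boldsymbol\xi$ contributes a length at most $C+C(2(n-a)-b)$, and $2a+b\geq2$.
\end{proof}

\subsection{Two coordinates along a section}

We first show that boundedly many functions detect the negativity of all the sections.

\begin{lemma}\label{lem:functions}
Let $\chi=\eta/(10d^2)$. There are functions $\phi_1,\dots,\phi_m$ on $\C$, which are polynomials in $x^{\pm1},y$ over $\KK_0$ and include $x$, $y$ and $y/x^{\gamma+1}$, such that the integers
$$
\ell_v(P):=\min_l\Bigl\{v\Bigl(\frac{d\phi_l}{dx}(P)\Bigr)+2v^-(\phi_l(P))\Bigr\}
$$
satisfy $\sum_v\ell_v(P)\leq-\chi H$ for all $P$. Here differentials are taken relative to $K$.
\end{lemma}

\begin{proof}
Put $\eps_1=\chi/(2d+1)$. Suppose that $m_v>0$. With the notation of \eqref{eq:chart}, let $a^*$ and $b^*$ be the largest multiples of $\lceil\eps_1m_v\rceil$ not exceeding $a$ and $\mu_a/2$ respectively. The \emph{type} of $P$ at $v$ consists of the choice of $(z,w)$, the integers $a^*,b^*$ and the class of $z_P$ modulo $\pi^{a^*}$. By Lemma~\ref{lem:depth}, both $a$ and $\mu_a$ are $O(m_v)$, and the number of types is bounded in terms of $d$ and $\eps_1$.

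Label the types at each place by a bounded set of indices $l$, so that the choice of $(z,w)$ depends only on $l$. By Riemann--Roch there are $\xi_l\in K$ and $\lambda_l,\lambda'_l\in K^\times$, of degree $O(h+g)$, such that
$$
v(\xi_l-z_P)\geq a^*,\qquad v(\lambda_l)=a^*,\qquad v(\lambda_l')=b^*
$$
whenever $P$ has type $l$ at $v$. We take the functions $(z-\xi_l)/\lambda_l$ and $w/\lambda_l'$, together with $x$, $y$, $1/x$ and $y/x^{\gamma+1}$, which serve at the places with $m_v=0$.

For each $P$ and $v$, two of these functions are $v$-integral at $P$, and their differentials are $dU$ and $dV$ up to factors of valuation at most $\eps_1m_v$. Now $dU$ and $dV$ generate the conormal bundle of $\tilde P$ at $v$. This bundle has degree $-\tilde P^2\geq2\chi H$ by Lemma~\ref{lem:negative}, and $dx$ is a non-zero rational section of it. Hence $\sum_v\ell_v(P)\leq\tilde P^2+\eps_1\sum_vm_v\leq-\chi H$.
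\end{proof}

Next we expand the generic point in two coordinates. The first is integral away from $v_1$, the second is small at $v_1$, and they agree to first order along the curve $\C$.

\begin{proposition}\label{prop:coordinates}
There are a finite set $\B\subset R_1$ and series $\kappa=\sum_{j\geq1}\kappa_j\tau^j$, $\kappa'=\sum_{j\geq1}\kappa_j'\tau^j$ over $\LL_0$ such that:
\begin{enumerate}
\item[(i)] $\kappa_j\in R_1$ and $\nu(\kappa_j')\geq\chi$ for all $j$;
\item[(ii)] $\kappa'=\sum_{a,b}c_{ab}\tau^a\kappa^b$, where the $c_{ab}$ are the coefficients of a moderate series over $\KK[\B]$, and $c_{01}=1$;
\item[(iii)] $D_jx\in\KK(\B,\kappa_1,\dots,\kappa_j)$ for all $j\geq0$;
\item[(iv)] $\kappa$ is a moderate series over $\KK[\B]$ in the $T\phi_l-\phi_l$, where $\phi_l$ stands for $\phi_l(x,y)\in\LL_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each pair $(l,s)$, write $\phi_l(x,y)=\alpha/\beta$ with $a\alpha+b\beta=1$ in $R_s$. The function
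$$
\psi_{l,s}=\frac{\beta\phi_l-\alpha}{a\phi_l+b}
$$
on $\C_{\LL_0}$ vanishes at $(x,y)$, with differential $\beta^2d\phi_l$ there. Substituting $T\phi_l$ for $\phi_l$, and leaving $\alpha,\beta,a,b$ unchanged, gives the series
$$
\psi_{l,s}(\tau)=\frac{\beta\,T\alpha-\alpha\,T\beta}{a\,T\alpha+b\,T\beta}=\frac{\beta^2(T\phi_l-\phi_l)}{1+a\beta(T\phi_l-\phi_l)}.
$$
By the first expression, it lies in $\tau R_s[[\tau]]$.

By Lemma~\ref{lem:rings}(b), the $R_s$-module spanned by the $d\psi_{l,s}$ in the cotangent line at $(x,y)$ has a generator $\sigma_s\,dx=\sum_l\rho_{l,s}\,d\psi_{l,s}$, with $\rho_{l,s}\in R_s$. Outside $v_s$ we have $\min\{v(\alpha),v(\beta)\}=0$, hence $v(\beta)=v^-(\phi_l)$, up to errors of total size $o(H)$. Therefore
$$
\sum_{v\neq v_s}|v(\sigma_s)-\ell_v|=o(H).
$$
It follows that $u=\sigma_1/\sigma_2$ is a unit of $R$, by Lemma~\ref{lem:rings}(c). The product formula for $\sigma_1$ gives $v_1(u)=-\sum_v\ell_v+o(H)$, so $\nu(u)\geq\chi$. We put
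$$
\kappa=\sum_l\rho_{l,1}\psi_{l,1}(\tau),\qquad\kappa'=u\sum_l\rho_{l,2}\psi_{l,2}(\tau).
$$
Then (i) holds.

The functions $\phi_l$, each taken twice, embed $\C$ in $(\PP^1)^{2m}$. Let $E_1,E_2,\dots$ be finitely many multihomogeneous generators of its ideal over $\KK_0$. The coordinates $\psi=(\psi_{l,s})$ differ from the $\phi_l$ by matrices in $\mathrm{SL}_2(R)$. Apply $T$ to the coefficients of $E_n$, and then write the result in the affine coordinates $\psi$. We obtain polynomials $E_n^*(\tau,\psi)\in R[[\tau]][\psi]$ with $E_n^*(\tau,\psi(\tau))=0$.

The $E_n^*(0,\psi)$ define an open subscheme of $\C_R$ containing the origin. Let $L_n(\psi)$ be their linear parts. By smoothness, the cotangent module $R^{2m}/\langle L_n\rangle$ at the origin is invertible, so it embeds in the cotangent line over $\LL_0$. Its image is $R\sigma_1dx+R\sigma_2dx=R\sigma_1dx$. Hence the linear forms $L_n$ and $\sum_l\rho_{l,1}\psi_{l,1}$ span $R^{2m}$. Expressing each coordinate in terms of these forms, we find that $\psi(\tau)$ solves a system
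$$
\psi=\lambda_0\kappa+\sum_n\lambda_n\bigl(L_n(\psi)-E_n^*(\tau,\psi)\bigr),\qquad\lambda_n\in R^{2m},
$$
where $\lambda_0=d\psi/(\sigma_1dx)$.

Choose $\B\subset R_1$ so that $\KK_0[\B]$ contains $u$, the $\rho_{l,s}$, and the entries of the matrices and of the $\lambda_n$. The coefficients of the system then have bounded length. By Lemma~\ref{lem:implicit}, $\psi(\tau)$ is a moderate series in $(\tau,\kappa)$. This gives (ii), with $c_{01}=u\sigma_2/\sigma_1=1$. It also gives (iii), since $Tx$ is a M\"obius transform of one of the $\psi_{l,1}(\tau)$. Finally, (iv) follows from the second expression for $\psi_{l,1}(\tau)$.
\end{proof}

\subsection{A determinant inequality}

Let $J\geq1$ be an integer. We consider formal monomials $\mm$ in the elements of $\B$ and the $\kappa_j$. We give $\kappa_j$ the weight
$$
w_j=2j-1+\max\{j-J,0\},
$$
and each element of $\B$ a weight $w_0>0$, chosen so that $c_{ab}$ has length at most $(a+b)/(4w_0)$. Note that $w_0$ does not depend on $J$. Let $w(\mm)$ be the weight of $\mm$, and $|\mm|$ its degree in the $\kappa_j$.

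Order the monomials by weight, and lexicographically in case of equality. Let $\M$ be the set of monomials whose value in $\LL$ is not a $\KK$-linear combination of values of smaller ones. Every divisor of an element of $\M$ lies in $\M$. For each $W$, the elements of $\M$ of weight at most $W$ form a basis of the $\KK$-span of all monomials of weight at most $W$. For $\beta>0$, put $Z=\sum_{\mm\in\M}\ee^{-\beta w(\mm)}$, and let $\mathbf E$ denote the mean for the probability measure $\ee^{-\beta w(\mm)}/Z$ on $\M$.

\begin{lemma}\label{lem:determinant}
We have $\mathbf E|\mm|\leq C_0/\beta$, where $C_0$ does not depend on $J$ or $\beta$.
\end{lemma}

\begin{proof}
By (ii), $\kappa_j'-\kappa_j$ is a sum of terms $c_{ab}\kappa_{j_1}\cdots\kappa_{j_b}$ with $a+j_1+\dots+j_b=j$ and $2a+b\geq2$. Such a term is a combination of monomials of weight at most
$$
\frac{a+b}{4}+2(j-a)-b+\max\{j-J,0\}<w_j.
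$$
Let $\mm'$ be obtained from $\mm$ by replacing each $\kappa_j$ by $\kappa_j'$. Then $\mm'-\mm$ is a $\KK$-linear combination of monomials of weight less than $w(\mm)$.

Let $\mm_1,\dots,\mm_n$ be the elements of $\M$ of weight at most $W$. By the above, the $\mm_a'$ are obtained from the $\mm_a$ by a unitriangular matrix over $\KK$. Given $\eps>0$, choose $S\in\U$ on which these relations hold, on which each $\mm_a\in R_1$ has at most $\eps H$ poles outside $v_1$, and on which $v_1(\mm_a')\geq(\nu(\mm_a')-\eps)H$.

For some $i$, the $\mm_a$ are linearly independent over $K_i$ as functions on $S_i$; otherwise they would be dependent over $\KK$. So there are $P_1,\dots,P_n\in S_i$ with
$$
\Delta=\det\bigl(\mm_a(P_b)\bigr)=\det\bigl(\mm_a'(P_b)\bigr)\neq0.
$$
The first expression and the product formula give $v_1(\Delta)\leq n^2\eps H$. The second gives $v_1(\Delta)\geq\sum_a(\nu(\mm_a')-\eps)H$. Letting $\eps\to0$, we get $\sum_a\nu(\mm_a')\leq0$. Choose $\Lambda>0$ with $\nu\geq-\Lambda$ on $\B$. By (i),
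$$
\sum_{\mm\in\M,\ w(\mm)\leq W}\bigl(\chi|\mm|-\Lambda\deg_\B\mm\bigr)\leq0.
$$
Integrating against $\ee^{-\beta W}dW$ gives $\chi\,\mathbf E|\mm|\leq\Lambda\,\mathbf E\deg_\B\mm$.

Since $\M$ is stable under taking divisors, a given element of $\B$ has exponent at least $a$ with probability at most $\ee^{-\beta w_0a}$. Hence $\mathbf E\deg_\B\mm\leq|\B|/(\beta w_0)$.
\end{proof}

\subsection{Algebraic relations among the derivatives}

Let $\LL_j=\KK(D_0x,\dots,D_{j-1}x)$ for $j\geq1$, and let $n_j$ be its transcendence degree over $\KK$.

\begin{proposition}\label{prop:density}
We have $n_j/j\to0$ as $j\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit exists.} Suppose first that $\car(\LL)=p>0$. Then $t$ is a $p$-basis of both $\KK$ and $\LL$, so $\LL/\KK$ is separable. Let $q$ be a power of $p$, and write $x=\sum_{l<q}t^lx_l$ with $x_l\in\LL^q$. The $D_jx$, for $j<q$, are obtained from the $x_l$ by a unitriangular matrix over $\KK$. So the $x_l$ generate $\LL_q$, and we can choose among them a separating transcendence basis $z=(z_1,\dots,z_{n_q})$. Since $z_s$ is a $q$-th power,
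$$
Tz_s-z_s=\sum_{a\geq1}z_{s,a}\tau^{qa},\qquad\text{with }z_{s,a}\in\LL_{q(a+1)}.
$$
Let $\phi\in\KK(x,y)$. It is separably algebraic over $\KK(z)$. Applying $T$ to its minimal equation and using Lemma~\ref{lem:implicit}, we see that
\begin{equation}\label{eq:moderate}
T\phi-\phi\ \text{ is a moderate series in $\tau$ and the $Tz_s-z_s$,}
\end{equation}
over a finitely generated $\KK$-subalgebra of $\KK(z,\phi)$.

Taking $\phi=x$, we find that $\LL_{q(a+1)}$ is generated over $\LL_{qa}$ by the $z_{s,a}$. Thus $n_{q(a+1)}-n_{qa}\leq n_q$. Put $\delta=\inf_qn_q/q$. If $q\mid j$ and $Q$ is the least power of $p$ with $Q\geq j$, then
$$
j\,\frac{n_q}q\geq n_j\geq n_Q-(Q-j)\frac{n_q}q\geq\delta j-pj\Bigl(\frac{n_q}q-\delta\Bigr).
$$
Hence $n_j/j\to\delta$.

Suppose now that $\car(\LL)=0$. If the $D_jx$ are algebraically dependent, then $n_j$ is bounded and we are done. Otherwise $n_j=j$, and \eqref{eq:moderate} holds with $q=1$ and $z=x$; we then put $\delta=1$.

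\emph{Step 2: an upper bound.} Let $w^*$ be the weight which is $w_0$ on $\B$ and $3j$ on $\kappa_j$, and let $Z^*=\sum_{\mm\in\M}\ee^{-\beta w^*(\mm)}$. Give $z_{s,a}$ the weight $3qa$. By (iv) and \eqref{eq:moderate}, $\kappa_j$ is a polynomial of weight at most $3j$ in the $z_{s,a}$, whose coefficients have length $O(j)$ in a fixed finitely generated $\KK$-algebra.

The elements of $\M$ are linearly independent. So the number of those with $w^*(\mm)\leq W$ is at most $(2+W)^{O(1)}$ times the number of monomials of weight at most $W$ in the $z_{s,a}$. Put $L(u)=-\log(1-\ee^{-u})$, a decreasing function with $\int_0^\infty L=\zeta(2)$. For every $\beta'>0$, the latter number is at most
$$
\exp\Bigl(\beta'W+n_q\sum_{a\geq1}L(3qa\beta')\Bigr)\leq\exp\Bigl(\beta'W+\frac{n_q\zeta(2)}{3q\beta'}\Bigr).
$$
Take $\beta'=\beta-\beta^2$ and integrate against $\beta\ee^{-\beta W}dW$. Uniformly in $J$, this gives $\log Z^*\leq n_q\zeta(2)/(3q\beta')+O(\log(1/\beta))$ as $\beta\to0$. Taking the infimum over $q$, we get
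\begin{equation}\label{eq:upper}
\limsup_{\beta\to0}\beta\log Z^*\leq\frac{\delta\zeta(2)}3.
\end{equation}

\emph{Step 3: a lower bound.} Fix $\theta>0$ and take $J=\lceil\theta/\beta\rceil$. Let $I$ be the set of $j$ such that $\kappa_j$ is transcendental over $\KK(\kappa_1,\dots,\kappa_{j-1})$. By (iii), $|I\cap[1,j]|\geq n_{j+1}-|\B|$, so $I$ has lower density at least $\delta$. The monomials in the $\kappa_j$, $j\in I$, are linearly independent. Hence, for every $W$, there are no more of them of weight at most $W$ than there are elements of $\M$ of weight at most $W$. It follows that $\log Z\geq\sum_{j\in I}L(\beta w_j)$, and by partial summation
\begin{align}
\liminf_{\beta\to0}\beta\log Z&\geq\delta\int_0^\infty L\bigl(2u+\max\{u-\theta,0\}\bigr)\,du\notag\\
&=\frac{\delta\zeta(2)}3+\frac\delta6\int_0^{2\theta}L\ \geq\ \frac{\delta\zeta(2)}3+\frac{\delta\theta L(2\theta)}3.\label{eq:lower}
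\end{align}

\emph{Step 4: comparison.} We have $w^*(\mm)-w(\mm)\leq(J+1)|\mm|$. By Jensen's inequality and Lemma~\ref{lem:determinant},
$$
Z^*/Z=\mathbf E\,\ee^{-\beta(w^*-w)}\geq\ee^{-C_0(J+1)}.
$$
Together with \eqref{eq:upper} and \eqref{eq:lower}, this gives $\delta L(2\theta)\leq3C_0$. As $\theta\to0$ we have $L(2\theta)\to\infty$, so $\delta=0$. In characteristic $0$, this excludes the case $n_j=j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

We shall choose $S\in\U$, and for each $i$ a general point $b\in B_i$. We expand functions at $b$ in the uniformizer $\tau=t-t(b)$. We claim that $S$ can be chosen so that the following holds, for some constants $r_1$ and $C$.

\begin{enumerate}
\item[$(*)$] The expansions of $x_P$ and $y_P$, for $P\in S_i$, are specializations of two series $X=\sum X_j\tau^j$ and $Y=\sum Y_j\tau^j$ which do not depend on $P$. Here $X_j,Y_j$ are polynomials over $k_i$ in variables $u_1,\dots,u_{r_1}$ and $z_{s,a}$ ($1\leq s\leq n$, $a\geq1$). They have degree at most $C(j+1)$ in the $u$'s, and weight at most $j$ when $z_{s,a}$ is given weight $qa$.
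\end{enumerate}
Moreover, $\vartheta=n/q$ can be made smaller than any given positive number, and in case (2) we can take $\vartheta=r_1/p_i$.

Suppose that $\car(\LL)=p>0$. By Proposition~\ref{prop:density}, there is a power $q$ of $p$ with $n_q/q$ as small as we wish. Take $n=n_q$, and $z$ as in Step~1 above. For almost all $P$, the $z_s(P)$ are $q$-th powers, and $x_P,y_P$ are simple roots of the minimal equations of $x,y$ over $\KK(z)$. Let the $u$'s stand for the values at $b$ of $x$, $y$, the $z_s$ and the inverses of the derivatives of these two equations. Let the $z_{s,a}$ stand for the remaining Taylor coefficients of the $z_s$. Then $(*)$ follows from Lemma~\ref{lem:implicit}, applied over $k_i[u]$.

Suppose that $\car(\LL)=0$. By Proposition~\ref{prop:density}, $x$ satisfies an algebraic differential equation, so $x$ and $y$ lie in a finitely generated extension of $\KK$ stable under $D_1$. Inverting a common denominator, we find a tuple $u=(u_1,\dots,u_{r_1})$ containing $x$ and $y$ such that $D_1u=\Phi(u)$, with $\Phi$ a polynomial map over $\KK$. This system holds for almost all $P$. If $\sum U_j\tau^j$ is the expansion of $u(P)$, then $jU_j$ is the coefficient of $\tau^{j-1}$ in $\Phi(u(P))$. This determines $U_j$, unless $p_i\mid j$; in that case we take the entries of $U_j$ as new variables. By induction, for $j\geq1$, $U_j$ has weight at most $j$ and degree at most $j\deg\Phi$ in $U_0$. So $(*)$ holds with $n=r_1$ and $q=p_i$, or with $n=0$ if $\car(k_i)=0$. Here $\vartheta\to0$ along $\U$. This proves the claim.

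We may assume $\vartheta\leq1$. Put $M=(d+1)c+h+g$ and $M'=(d+2)M+h$. In the unknowns $u$, $z_{s,a}$ (with $qa\leq M'$) and $\alpha_0,\alpha_1,\alpha_2\in L(Mv_1)$, consider the equations
\begin{equation}\label{eq:system}
\alpha_0(b)=1,\qquad\alpha_0X\equiv\alpha_1,\quad\alpha_0Y\equiv\alpha_2,\quad Y^2\equiv f(X)\pmod{\tau^{M'+1}}.
\end{equation}
For any solution, the function $(\alpha_2/\alpha_0)^2-f(\alpha_1/\alpha_0)$ has degree at most $M'$ and vanishes to order greater than $M'$ at $b$. So $(\alpha_1/\alpha_0,\alpha_2/\alpha_0)$ belongs to the finite set $\C(K)_{\leq M}$. The solutions giving a fixed point form a closed subset, and these subsets are disjoint. Every $P\in S_i$ occurs: by Riemann--Roch, $x_P$ and $y_P$ have a common denominator $\alpha_0\in L(Mv_1-(x_P)_\infty-(y_P)_\infty)$, and $b$ is general. Hence $|S_i|$ is at most the number of irreducible components of \eqref{eq:system}.

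There are $r_2\leq\vartheta M'$ unknowns $z_{s,a}$, and $r_3\leq3(M+1)\leq M'$ coordinates for the $\alpha$'s. The equations have degree at most $CdM'+Cd$ in the $u$'s, weight at most $M'$ in the $z_{s,a}$, and degree at most one in the $\alpha$'s. These conditions define a product $\Pi$ of three simplices. The monomials in $\Pi$ embed affine space in a projective space, and \eqref{eq:system} becomes a linear section. The Hilbert function of the closure of the image is bounded by the number of lattice points in the dilates of $\Pi$, so its degree is at most $(r_1+r_2+r_3)!\,\mathrm{vol}(\Pi)$. By B\'ezout's theorem, a linear section of a variety has no more irreducible components than the degree of the variety \cite[Example~12.3.1]{Fulton}. Therefore
\begin{align*}
|S_i|&\leq\frac{(r_1+r_2+r_3)!}{r_1!\,r_2!\,r_3!}\,(2CdM')^{r_1}\prod_{1\leq a\leq M'/q}\Bigl(\frac{M'}{qa}\Bigr)^n\\
&\leq H^{O(1)}\binom{2M'}{r_2}\ee^{\vartheta M'}\leq H^{O(1)}\Bigl(\frac{2\ee^2}{\vartheta}\Bigr)^{\vartheta M'},
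\end{align*}
where the last factor is $1$ if $\vartheta=0$. For large $i$, the ratio $M'/H$ is bounded in terms of $d$ alone. Both assertions follow, after removing finitely many points from $S$. \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:largep}}

\begin{corollary}\label{cor:H}
For every $\eps>0$ there is $A=A(d,\eps)$ such that $|\C(K)_{\leq c}|\leq A^{g+1}2^{\eps(c+h)}$.
\end{corollary}

\begin{proof}
Otherwise there is a sequence with $|\Sigma_i|>i^{g_i+1}2^{\eps H_i}$. The second bound of Proposition~\ref{prop:crude} forces $g_i+1=o(H_i)$. If $\nn_i=o(H_i)$ along a subsequence, then its first bound and \eqref{eq:rho} give $\log|\Sigma_i|=o(H_i)$, which is absurd. So \eqref{eq:sequence} holds for some $\eta>0$, after omitting finitely many terms.

The sets $S$ with $|S_i|=O(2^{\eps H_i/2})$ form a proper ideal of subsets of $\bigsqcup\Sigma_i$, which contains the finite sets. There is an ultrafilter disjoint from this ideal, and it contradicts Theorem~\ref{thm:key}(1).
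\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta\leq\eta_0$ so small that $(h/c)^{Cc^2/h}\leq2^{\eps c}$ whenever $c\leq\eta h$, where $C$ is the constant of Proposition~\ref{prop:small}. If $c\leq\eta h$, we apply that proposition when $g\leq h$, and Proposition~\ref{prop:crude} when $g>h$. If $c>\eta h$, we apply Corollary~\ref{cor:H} with $\eps\eta/(1+\eta)$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largep}]
Otherwise there is a sequence with $\nn_i\geq\eta H_i$ and $|\Sigma_i|>i^{g_i+1}N_i^i$, where $N_i=H_ip_i^{H_i/p_i}$. Proposition~\ref{prop:crude} forces $g_i+1=o(H_i)$ and $p_i\to\infty$. An ultrafilter which avoids all sets $S$ with $|S_i|\leq N_i^{O(1)}$ contradicts Theorem~\ref{thm:key}(2).
\end{proof}

\section{Curves of genus at least two}\label{sec:all}

\subsection{Upper bound on the height of rational points}

The following lemma uses Grauert's method, in the form given to it by Buium and Voloch \cite{BV}. We prove it because we need a constant independent of the characteristic.

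\begin{lemma}\label{lem:height}
Let $d\geq5$, and suppose that $f$ has roots $\lambda_1=0$, $\lambda_2=1,\lambda_3,\dots,\lambda_d$ in $K$. Let $(x,y)\in\C(K)$, and suppose that one of $x,\lambda_3,\dots,\lambda_d$ has non-zero differential in $\Omega_{K/k}$. Then $\deg x=O_d(h+g+1)$. Here $\C$ is allowed to be constant.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such points with $h+g+1=o(H)$, where now $H=\deg x$. We use the construction of \S\ref{sec:generic}, with one point for each $i$, and write $a'=D_1a$. The ring $\F=R_1\cap R_2$ is the field of families of degree $o(H)$. It is stable under $D_1$ and contains the $\lambda_j$, but it does not contain $x$.

Let $\mathcal J$ be the first jet space of $\C$ over $\F$. Its points in an $\F$-algebra $A$ are those of $\C$ in $A[\tau]/\tau^2$, on which $\F$ acts through $a\mapsto a+a'\tau$. By Lemma~\ref{lem:rings}, the point $(x,y)$ lies in $\C(R_s)$ and its jet lies in $\mathcal J(R_s)$, for $s=1,2$. So every regular function on $\mathcal J$ takes a value in $\F$ at this jet.

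If all the $\lambda_j'$ vanish, then $\mathcal J$ is the tangent bundle of $\C$, on which $x'/y$ and $xx'/y$ are regular. Since $x'\neq0$ in this case, we get $x\in\F$, a contradiction. If some $\lambda_j'\neq0$, it suffices to show that $\mathcal J$ is affine, which we may check over $\overline\F$.

Now $\mathcal J$ is a torsor under the tangent bundle. It is thus the complement, in a ruled surface, of a section of self-intersection $d-3>0$. By the Nakai--Moishezon criterion, $\mathcal J$ is affine unless it contains a complete curve $\Gamma$. The tangent bundle has negative degree, so the torsor has at most one section over any finite cover of $\C$. Hence $\Gamma$ is unique, and purely inseparable over $\C$. In particular it is stable under the hyperelliptic involution. So on $\Gamma$ we have $x'^{\,q}=\varphi(x)$, with $\varphi\in\overline\F(x)$ and $q$ a power of the characteristic exponent. We take $q$ minimal.

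On $\mathcal J$, the function $x'$ is regular where $x$ is finite, and has a pole of order at most $3$ above $\infty\in\C$. Differentiating $y^2=f(x)$ shows that $x'-\lambda_j'$ is divisible by $y$ near $x=\lambda_j$. Since $q$ is odd, $\varphi$ is a polynomial of degree at most $(3q-1)/2$, and $\varphi-\lambda_j'^{\,q}$ vanishes to order at least $(q+1)/2$ at $\lambda_j$.

If $q>1$, then $d\varphi/dx$ has at least $5(q-1)/2$ zeros and degree at most $3(q-1)/2$. It therefore vanishes, contradicting the minimality of $q$. So $q=1$, $\deg\varphi\leq1$ and $\varphi(\lambda_j)=\lambda_j'$. As $\varphi(0)=\varphi(1)=0$, all the $\lambda_j'$ vanish, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

Implied constants depend only on $d$. Let $e_1,\dots,e_d$ be the roots of $f$, and $K'=K(e_1,\dots,e_d,\sqrt{e_2-e_1})$. This is a separable extension of bounded degree, generated by functions of degree $O(h)$. By Castelnuovo's inequality, its genus is $O(h+g)$. Put $\lambda(X)=(X-e_1)/(e_2-e_1)$ and $\lambda_j=\lambda(e_j)$. For $(x,y)\in\C(K)$, the product $\prod_j(\lambda(x)-\lambda_j)$ is a square in $K'$.

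In characteristic $0$, either $\lambda(x)$ is constant or Lemma~\ref{lem:height} applies over $K'$. So $\deg x=O(h+g)$, and we conclude by Corollary~\ref{cor:H}.

In characteristic $p$, some $\lambda_j$ is not constant. Attach to $(x,y)$ the largest power $q$ of $p$ such that $\lambda(x)$ and all the $\lambda_j$ lie in $K'^{\,q}$; then $q=O(h)$. Since $q$ is odd, $\prod_j(\lambda(x)^{1/q}-\lambda_j^{1/q})$ is a square in $K'$. Lemma~\ref{lem:height} gives $\deg\lambda(x)^{1/q}=O(h+g)$.

Fix $q$, and consider the points with $y\neq0$ to which $q$ is attached. We may assume that two of them have abscissae $x_1\neq x_2$. Put
$$
Z(X)=\frac{X-x_1}{x_2-x_1}=\frac{\lambda(X)-\lambda(x_1)}{\lambda(x_2)-\lambda(x_1)},\qquad z=Z(x)^{1/q},\qquad f_1(X)=\prod_j\bigl(X-Z(e_j)^{1/q}\bigr).
$$
The function $z$ and the coefficients of $f_1$ lie in $K'$, and their $q$-th powers lie in $K$. By separability they lie in $K$. All of them have degree $O(h+g)$.

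Let $a=f_1(0)\neq0$. Then $(af_1(z))^q=f(x_1)f(x)/(x_2-x_1)^{2d}$ is a square in $K$, and so is $af_1(z)$. Hence $az$ is the abscissa of a $K$-point of height $O(h+g)$ on the curve $Y^2=a^df_1(X/a)$. This curve is not isotrivial, and its equation is monic of height $O(h+g)$. By Corollary~\ref{cor:H}, there are at most $A^{g+1}2^{\eps h/2}$ such points, for a suitable $A=A(d,\eps)$. Since $z$ determines $x$, summing over $q$ proves the theorem. \qed

\section{Curves with many points}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:examples}(1)]
We use a variant of the construction of Concei\c{c}\~ao, Ulmer and Voloch \cite{CUV}. Let $q>1$ be a power of $p$, and $f=(x+t)(x+t^q)\varphi(x)$, where $\varphi\in k[x]$ is monic and separable of degree $d-2$. The curve is not isotrivial, and $h=q+1$. For every $a\in\F_q$, the value $f(a)=(a+t)^{q+1}\varphi(a)$ is a square in $K$.
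\end{proof}

For (2) we use the twists of Tate and Shafarevich \cite{TS}. We estimate their regulators by crystalline cohomology, in the manner of Dummigan \cite{Dummigan} and Ulmer \cite{Ulmer}.

\begin{proof}[Proof of Proposition~\ref{prop:examples}(2)]
Let $n=p^\ell+1$ with $\ell\geq2$, and $D=t^n+1$. Let $Y$ be the curve $s^2=D$, of genus $g_Y=n/2-1$, and let $J$ be its Jacobian. Under the action of $\mu_n$ on $t$, the module $M=H^1_{\mathrm{cris}}(Y)$ is a sum of eigenspaces $M_i$ of rank one, indexed by $i\in\mathbb Z/n$ with $2i\neq0$. The kernel of the Frobenius $F$ on $M/pM$ is spanned by the forms $t^{i-1}dt/s$ with $0<i<n/2$. Put
$$
\epsilon_j(u)=\mathrm{sgn}\sin(2\pi p^ju),\qquad S_m=\epsilon_0+\dots+\epsilon_{m-1},\qquad S^*=\max_{m\leq\ell}|S_m|.
$$
Then $FM_i=p^{(1+\epsilon_0(i/n))/2}M_{pi}$. So $\Phi=F^2/p$ satisfies $\Phi^mM_i=p^{S_{2m}(i/n)/2}M_{p^{2m}i}$. Since $p^\ell\equiv-1\pmod n$, we have $S_{\ell+j}(i/n)=S_\ell(i/n)-S_j(i/n)$, and $\Phi^\ell M=M$. Hence $M'=\bigcap_m\Phi^{-m}M$ is a Dieudonn\'e submodule with $F^2M'=pM'$, whose colength is at most $\sum_iS^*(i/n)$.

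The function $S^*$ is constant on each open interval of the subdivision of $[0,1]$ into $2p^{\ell-1}$ equal parts. The points $i/n$ are not endpoints, and each interval contains at most $n/p^{\ell-1}$ of them. So the colength is at most $2n\int_0^1S^*$. On each interval of the subdivision into $2p^j$ parts, the mean of $\epsilon_{j+1}$ is $\epsilon_j/p$. Thus the $\epsilon_{j+1}-\epsilon_j/p$ are bounded martingale differences, with partial sums $(1-1/p)S_m+O(1)$. By Doob's inequality, $\int_0^1S^*=O(\sqrt\ell)$.

An abelian variety of dimension at least two whose Dieudonn\'e module satisfies $F^2M'=pM'$ is a power of a supersingular elliptic curve $E$ \cite{Oort}, \cite[\S6]{Ogus}. We obtain an isogeny $\psi:J\to E^{g_Y}$ of degree $p^{O(g_Y\sqrt\ell)}$. Embed $Y$ in $J$ using a Weierstrass point. Each $\phi$ in the lattice $\mathrm{Hom}(E^{g_Y},E)$, of rank $4g_Y$, gives a map $Y\to E$ of degree $\phi\psi\psi^\dagger\phi^\dagger$, where $\dagger$ denotes the dual. These maps are distinct.

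The order $\mathrm{End}(E)$ has discriminant $p^2$, and $\psi\psi^\dagger$ acts on the lattice with determinant $\deg(\psi\psi^\dagger)^2$. So the bilinear form attached to the degree has determinant $p^{2g_Y}(\deg\psi)^4=p^{O(g_Y\sqrt\ell)}$. By van der Corput's form of Minkowski's theorem, at least $2^{g_Y}$ non-zero $\phi$ give maps of degree at most $c_0=g_Y\,p^{O(\sqrt\ell)}$.

These maps take the hyperelliptic involution to $-1$. If $E$ is given by $y^2=\varphi(x)$ with $\varphi$ monic, they have the form $(x_\phi(t),s\,y_\phi(t))$ with $\deg x_\phi\leq c_0$. The points $(Dx_\phi,D^2y_\phi)$ lie on the non-constant curve $y^2=D^3\varphi(x/D)$, for which $h\leq3n$. Take $c=\lceil c_0\rceil+3n$. Then $\ell\leq\log c$ and $g_Y\geq c\,p^{-O(\sqrt\ell)}$, which is the required bound.
\end{proof}

\end{document}
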